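# A short proof of the Bishop–Jones theorem for semigroups acting on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Simmons and Urbański proved that, for a nonelementary semigroup of isometries of any Gromov hyperbolic space, the radial and uniformly radial limit sets have Hausdorff dimension equal to the modified Poincaré exponent. They also showed that these sets contain Ahlfors regular subsets of every smaller positive dimension. We give a short proof of the full statement from the definitions. The main point is a counting observation: a translate of the ball of radius $n$ cannot fit inside the ball of radius $n-1$, and the excess lies in the direction of the translation. We also reprove the version for the classical exponent, correcting two of its hypotheses.

## 1. Introduction

### 1.1 The theorem

Let $(X,d)$ be a metric space with base point $o$. Write $|x|=d(o,x)$, let $B(x,r)$ be the closed ball, and put
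$$(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big),\qquad (x|y)=(x|y)_o .$$
By definition,
$$(x|y)=|x|-(o|y)_x,\qquad |y|=|x|+d(x,y)-2(o|y)_x. \tag{1}$$
We assume that $X$ is *hyperbolic*: for some $\kappa\ge0$ and all $x,y,z,w$,
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\kappa. \tag{2}$$
The space need not be proper, geodesic, complete or separable.

The boundary $\partial X$ consists of the sequences with $(x_i|x_j)\to\infty$, modulo the relation $(x_i|y_j)\to\infty$. Products involving boundary points are defined as the infimum of the lower limits along representing sequences. By (2), the upper limit along any representing sequences exceeds this value by at most $2\kappa$. Fix a *visual metric* on $\partial X$, that is, a metric $D$ with $D(\xi,\eta)\asymp b^{-(\xi|\eta)}$ for some $b>1$. We write $\dim$ for Hausdorff dimension with respect to $D$.

Let $G$ be a semigroup of isometric embeddings $X\to X$.

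- The *limit set* $\Lambda\subset\partial X$ consists of the limits $\xi$ of sequences $x_1,x_2,\dots$ in $Go$.
- We have $\xi\in\Lambda_{\mathrm r,\sigma}$ if the sequence can be chosen with $(o|\xi)_{x_i}\le\sigma$ for all $i$.
- We have $\xi\in\Lambda_{\mathrm{ur},\sigma}$ if it can be chosen so that also $d(x_{i-1},x_i)\le\sigma$ for all $i$, where $x_0=o$.

The *radial* and *uniformly radial* limit sets $\Lambda_{\mathrm r}$ and $\Lambda_{\mathrm{ur}}$ are the respective unions over $\sigma>0$.

A set is *$\rho$-separated* if distinct points are at distance at least $\rho$. The *modified Poincaré exponent* $\tilde\delta\in[0,\infty]$ is the infimum of the $s\ge0$ such that
$$\sum_{x\in S}b^{-s|x|}<\infty$$
for some $\rho>0$ and some maximal $\rho$-separated set $S\subset Go$.

A set $J\subset\partial X$ is *Ahlfors $s$-regular* if it is the support of a measure giving mass $\asymp r^s$ to every ball of radius $r\le1$ centred in $J$.

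**Theorem A.** *Suppose that $\Lambda$ contains two distinct points $\xi_1,\xi_2$, and let $\sigma>(\xi_1|\xi_2)+5\kappa$. Then*
$$\dim\Lambda_{\mathrm r}=\dim\Lambda_{\mathrm{ur}}=\dim(\Lambda_{\mathrm{ur}}\cap\Lambda_{\mathrm r,\sigma})=\tilde\delta .$$
*Moreover, for every $0<s<\tilde\delta$ there are $\tau>0$ and an Ahlfors $s$-regular set $J_s\subset\Lambda_{\mathrm{ur},\tau}\cap\Lambda_{\mathrm r,\sigma}$.*

This contains the main theorem of Das, Simmons and Urbański [DSU, Theorem 1.2.3], including the case $\tilde\delta=\infty$. There the maps are surjective, $\Lambda$ is infinite, and $\sigma$ is unspecified. Section 2 proves Theorem A. Section 3 deduces the version for discrete groups and the classical exponent [DSU, Theorem 1.2.1].

### 1.2 Earlier proofs

Bishop and Jones [BJ] proved the dimension formula for Kleinian groups by building a tree of orbit points. Paulin [Pa] extended it to more general spaces, and Stratmann [St] gave a detailed elementary account. Fishman, Simmons and Urbański [FSU] treated strongly discrete groups acting on nonproper spaces and obtained Ahlfors regular subsets.

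Mercat [Me] proved the formula for the radial limit set of a semigroup with at least two limit points, when $X\cup\partial X$ is compact. He uses compactness to locate the growth of the orbit at infinity, and then constructs Schottky subsemigroups.

The shortest route I know for groups uses an extension lemma, as in Yang [Ya], Mj–Yang [MY] and Choi [Ch]; see also Skenderi [Sk]. One takes the group elements in an annulus, thins them out using discreteness, and inserts independent loxodromic elements so that products do not backtrack. These hypotheses are unavailable in Theorem A. A semigroup of Euclidean similarities, for example, has no independent loxodromic elements.

The only proof I know of the full statement is that of [DSU]. It first shows that the orbit has full growth near every limit point, using the classification of isometries and semigroups, the density of attracting fixed points, and generalized polar coordinates. It then uses shadow lemmas to build a "partition structure", and extracts a regular subset by recursively redistributing mass.

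### 1.3 What is new

We keep the Bishop–Jones tree and the familiar choice between two directions at each vertex. Two devices, which I have not found in the literature, replace the rest.

1. **Counting in a crescent** (Lemma 1). This gives orbit points that are numerous, well separated, in a thin annulus, and in any prescribed limit direction, all at once. It uses no compactness, discreteness, inverses or loxodromic elements.
2. **Reading digits by distance** (Step 4). A branch of the tree reads its $k$th digit whenever it lies in the $k$th shell about $o$, rather than at its $k$th step. This gives a bi-Lipschitz copy of a standard Cantor set of dimension exactly $s$, so no measure has to be constructed.

The upper bound is the usual covering argument. Estimate (6) below is a standard local-to-global estimate; compare [Go, Lemma 3.8]. We prove both.

## 2. Proof of Theorem A

Since $\Lambda_{\mathrm{ur}}\cap\Lambda_{\mathrm r,\sigma}\subset\Lambda_{\mathrm{ur}}\subset\Lambda_{\mathrm r}$, and an Ahlfors $s$-regular set has dimension $s$, it suffices to prove $\dim\Lambda_{\mathrm r}\le\tilde\delta$ and to construct $J_s$.

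### The upper bound

Let $s>\tilde\delta$, and choose a maximal $\rho$-separated set $S\subset Go$ with $\sum_{y\in S}b^{-s|y|}<\infty$. Fix $t>0$ and put
$$U_y=\{\xi\in\partial X:(o|\xi)_y\le t+\rho\}.$$
By (1) and (2), any two points of $U_y$ have product at least $|y|-O(1)$. Hence $\operatorname{diam}U_y=O(b^{-|y|})$, uniformly in $y$.

Every orbit point is within $\rho$ of $S$. So, for every $R$, the sets $U_y$ with $y\in S$ and $|y|\ge R$ cover $\Lambda_{\mathrm r,t}$. The sum of the $s$th powers of their diameters tends to $0$ as $R\to\infty$. Thus $\dim\Lambda_{\mathrm r,t}\le s$. Taking the union over $t\in\mathbb N$ and letting $s\downarrow\tilde\delta$ gives $\dim\Lambda_{\mathrm r}\le\tilde\delta$.

### Construction of $J_s$

Choose $p_1,p_2\in Go$ far along sequences converging to $\xi_1,\xi_2$, so that
$$(p_1|p_2)\le\sigma-3\kappa,\qquad |p_1|,|p_2|>2\sigma+1. \tag{3}$$
Put $\ell=\max\{|p_1|,|p_2|\}$. From now on, *separated* means $6\ell$-separated. Let $N(r)\in\{0,1,\dots,\infty\}$ be the supremum of the sizes of the finite separated subsets of $Go\cap B(o,r)$.

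**Lemma 1.** *Let $M$ be a positive integer. Suppose that $N(n-1)<\infty$ and $N(n)\ge N(n-1)+M$. Then for every $p\in Go$, the crescent*
$$B(p,n)\setminus B(o,n-1)$$
*contains a separated set of $M$ orbit points.*

*Proof.* Write $p=fo$ with $f\in G$, and take a separated set $E\subset Go\cap B(o,n)$ of size $N(n-1)+M$. Then $fE$ is a separated subset of $Go\cap B(p,n)$ of the same size. At most $N(n-1)$ of its points lie in $B(o,n-1)$. ∎

**Step 1: two crescents.** Fix $0<s<\tilde\delta$ and put $C=b^{s\ell}/(1-b^{-s})>1$. The inequality $N(n)\le Cb^{sn}$ cannot hold for all integers $n\ge0$. Otherwise the series of a maximal separated set would converge at every exponent greater than $s$.

Let $n$ be the first integer for which it fails. Then $N(n)\ge2$, so $n\ge3\ell$. By minimality, $N(n-1)$ is finite and
$$N(n)-N(n-1)>Cb^{sn}-Cb^{s(n-1)}=b^{s(n+\ell)} .$$
This includes the possibility $N(n)=\infty$. Define $M$ and $\tau$ by
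$$M=\lceil b^{s(n+\ell)}\rceil=b^{s\tau},$$
so that $\tau\ge n+\ell$.

For $i=1,2$, Lemma 1 gives a separated set $A_i$ of $M$ orbit points in $B(p_i,n)\setminus B(o,n-1)$. Every $a\in A_i$ satisfies
$$n-1<|a|\le n+\ell,\qquad (p_i|a)>\tfrac12\big(|p_i|+(n-1)-n\big)>\sigma. \tag{4}$$

**Step 2: children.** For each $x\in Go\cup\{o\}$, fix $g\in G\cup\{\mathrm{id}\}$ with $go=x$. By (3), $(gp_1|gp_2)_x\le\sigma-3\kappa$. By (2), we can therefore fix $i\in\{1,2\}$ with $(o|gp_i)_x\le\sigma-2\kappa$. Call the points of $gA_i\subset Go$ the *children* of $x$, and list them as $x[1],\dots,x[M]$.

For a child $y$, inequality (2) gives
$$\min\{(o|y)_x,(y|gp_i)_x\}\le(o|gp_i)_x+\kappa\le\sigma-\kappa .$$
The second entry exceeds $\sigma$ by (4), so $(o|y)_x\le\sigma-\kappa$. Now (1), (4) and $\ell>2\sigma+1$ give
$$(x|y)\ge|x|-\sigma+\kappa,\qquad n-\ell\le|y|-|x|\le d(x,y)\le n+\ell. \tag{5}$$

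**Step 3: descendants.** We count $x$ among its own descendants. Every descendant $z$ of $x$ satisfies
$$(x|z)\ge|x|-\sigma. \tag{6}$$
This is clear for $z=x$. Otherwise $z$ descends from a child $y$ of $x$, and induction on the number of generations gives $(y|z)\ge|y|-\sigma\ge|x|-\sigma+\kappa$. Together with (5) and (2), this proves (6).

Next, if $z,z'$ descend from distinct children $y,y'$ of $x$, then
$$|x|-n\le(z|z')\le|x|+n. \tag{7}$$
Indeed, (6) and (2) give $(z|z')\ge|x|-\sigma-\kappa\ge|x|-n$. For the upper bound, apply (2) twice, and then use (5) and $d(y,y')\ge6\ell$:
$$\min\{(y|z),(z|z'),(z'|y')\}\le(y|y')+2\kappa\le|x|+n-2\ell+2\kappa .$$
By (5) and (6), the first and third entries are at least $|x|+n-\ell-\sigma$. This exceeds the right side, because $\ell>\sigma+2\kappa$. So the minimum is $(z|z')$, and (7) follows.

**Step 4: the Cantor set.** Let $\Omega$ be the set of sequences $\omega=(\omega_0,\omega_1,\dots)$ in $\{1,\dots,M\}$. Give two sequences distance $M^{-k/s}$ if they first differ at index $k$. A closed ball of radius $r\le1$ is a cylinder whose uniform product measure lies between $r^s/M$ and $r^s$. So the compact space $\Omega$ is Ahlfors $s$-regular.

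Call $\{x:k\tau\le|x|<(k+1)\tau\}$ the *$k$th shell*. Given $\omega\in\Omega$, define
$$x_0=o,\qquad x_{j+1}=x_j[\omega_k]\quad\text{if $x_j$ lies in the $k$th shell.}$$
By (5), $|x_j|$ increases to infinity and $d(x_j,x_{j+1})\le\tau$. In particular, the sequence visits every shell.

By (6), the sequence converges to a point $\pi(\omega)\in\partial X$. By (1) and (6), $(o|x_m)_{x_j}\le\sigma$ for $m\ge j$, and so $(o|\pi(\omega))_{x_j}\le\sigma$. As $\sigma\le\tau$, we conclude that
$$\pi(\omega)\in\Lambda_{\mathrm{ur},\tau}\cap\Lambda_{\mathrm r,\sigma}.$$

Suppose that $\omega,\omega'$ first differ at index $k$. Their sequences agree up to and including the first point $x$ in the $k$th shell, and then pass to distinct children of $x$. By (7),
$$\big|(\pi(\omega)|\pi(\omega'))-k\tau\big|\le n+\tau+2\kappa .$$
Hence
$$D(\pi(\omega),\pi(\omega'))\asymp b^{-k\tau}=M^{-k/s}.$$
Thus $\pi$ is a bi-Lipschitz embedding, and $J_s=\pi(\Omega)$ is Ahlfors $s$-regular. This proves Theorem A. ∎

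## 3. Discrete groups and the classical exponent

Now let $G$ be a *group* of isometries with infinite limit set. Put $G_R=\{g\in G:|go|\le R\}$, and let $\delta$ be the exponent of convergence of $\sum_{g\in G}b^{-s|go|}$. More generally, if a normal subgroup $K$ fixes a point $q$, let $\delta(G/K)$ be the exponent of convergence of $\sum_{gK\in G/K}b^{-s|gq|}$.

Following [DSU], the group $G$ is

- *strongly discrete* if every $G_R$ is finite;
- *moderately discrete* if for every $x$ there is $\varepsilon>0$ such that $\{g:d(x,gx)<\varepsilon\}$ is finite;
- *weakly discrete* if every orbit is discrete.

An *algebraic hyperbolic space* is the open unit ball of a Hilbert space $H$ of any dimension over $\mathbb F$, the real numbers, complex numbers or quaternions, with the metric
$$\cosh d(x,y)=\frac{|1-\langle x,y\rangle|}{\sqrt{(1-\|x\|^2)(1-\|y\|^2)}} .$$
It is a complete CAT($-1$) space, it carries the norm topology, and its geodesics extend uniquely; see [BH, Chapter II.10] for these models. An action is *irreducible* if it preserves no proper nonempty totally geodesic subspace. We use this only for intersections of $X$ with closed affine $\mathbb F$-subspaces of $H$.

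**Theorem B.** *We have $\tilde\delta=\delta$, so that Theorem A holds with $\delta$ in place of $\tilde\delta$, in each of the following cases.*

1. *$G$ is strongly discrete.*
2. *$X$ is a complete CAT($-1$) space and $G$ is moderately discrete.*
3. *$X$ is algebraic, $G$ is weakly discrete, and the kernel $K$ of the action on $\Lambda$ is finite.*
4. *$X$ is algebraic, and $G$ is irreducible and discrete in the compact-open topology.*

*In case 3, without any assumption on $K$, the group $K$ fixes a point and $\tilde\delta=\delta(G/K)$.*

The statement of [DSU, Theorem 1.2.1] omits completeness in case 2 and the kernel in case 3. Its proof uses both implicitly: it uses geodesics between boundary points, and it replaces $G$ by its restriction to the subspace spanned by $\Lambda$. Section 3.4 shows that neither qualification can be dropped.

### 3.1 Reduction to finiteness

In case 3, $K$ fixes the foot $q$ of the perpendicular from one limit point to the geodesic joining two others. In the other cases, put $K=\{\mathrm{id}\}$ and $q=o$. If $K$ is finite then $\delta(G/K)=\delta$, so it suffices to prove $\tilde\delta=\delta(G/K)$.

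Let $S\subset Go$ be maximal $\rho$-separated, and write each of its points as $ho$ for one chosen $h\in G$. If $\rho>2|q|$, the points $hq$ are distinct. This gives $\tilde\delta\le\delta(G/K)$.

For any $\rho$, the sets $hG_\rho$ cover $G$. So the reverse inequality holds provided that
$$\text{every }G_R\text{ meets only finitely many cosets of }K. \tag{8}$$
This settles case 1.

In the remaining cases we may assume $\tilde\delta<\infty$, and we must prove (8). Fix a maximal $\rho$-separated set $S\subset Go$ whose series converges at some exponent. It has finitely many points in each bounded set. Put
$$Z=\{x\in X: G_Rx\text{ is totally bounded for every }R\}.$$
This set is closed and $G$-invariant.

### 3.2 The set $Z$

**Lemma 2.** *If $X$ is a complete CAT($-1$) space, then $Z\neq\emptyset$.*

*Proof.* For every $\varepsilon>0$ there is $T(\varepsilon)$ such that
$$z\in[x,y],\quad (x|x')_z\ge T(\varepsilon),\quad(y|y')_z\ge T(\varepsilon)\quad\Longrightarrow\quad d(z,[x',y'])<\varepsilon. \tag{9}$$
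To see this standard fact, move one endpoint at a time, so that we may assume $y'=y$. Passing to a comparison triangle for $x,y,x'$ decreases neither $(x|x')_z$ nor $d(z,[x',y])$. In the hyperbolic plane, the law of cosines gives $\sin\frac12\angle_z(x,x')\le e^{-(x|x')_z}$. So, unless $z=y$, the angle $\angle_z(x',y)$ is close to $\pi$, and $[x',y]$ passes close to $z$.

Take orbit sequences $x_k,y_k$ converging to distinct limit points. Their products $(x_k|y_k)$ are bounded, so all the segments $[x_k,y_k]$ meet some ball $B(o,r)$. Pass to a subsequence such that $(x_k|x_{k+1})$ and $(y_k|y_{k+1})$ are at least $T(2^{-k})+r+1$ for all $k\ge1$.

Starting from $z_1\in[x_1,y_1]\cap B(o,r)$, statement (9) inductively gives $z_k\in[x_k,y_k]\cap B(o,r+1)$ with $d(z_k,z_{k+1})<2^{-k}$. We claim that $z=\lim z_k$ lies in $Z$.

Given $R$ and $\varepsilon$, fix $k$ such that $d(z,z_k)<\varepsilon$ and both $x_k,y_k$ are at distance at least $T(\varepsilon)+\rho$ from $z_k$. For $g\in G_R$, choose $x',y'\in S$ within $\rho$ of $gx_k,gy_k$. By (9), $gz$ is within $2\varepsilon$ of $[x',y']$. The points $x',y'$ range over a bounded, hence finite, subset of $S$. So $G_Rz$ lies within $2\varepsilon$ of a compact set. As $\varepsilon$ is arbitrary, $G_Rz$ is totally bounded. ∎

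**Lemma 3.** *If $X$ is algebraic, then $Z$ is the intersection of $X$ with a closed affine $\mathbb F$-subspace.*

*Proof.* We first check that isometries preserve affine $\mathbb F$-lines. Give $\mathbb F\oplus H$ the form
$$Q((t,x),(t',x'))=-\bar tt'+\langle x,x'\rangle .$$
Represent $x\in X$ by $\hat x\in(1,x)\mathbb F$ with $Q(\hat x,\hat x)=-1$, so that $\cosh d(x,y)=|Q(\hat x,\hat y)|$. The geodesic $\gamma$ through distinct points $x,y$ is represented by $\hat x\cosh t+u\sinh t$, where $u\perp\hat x$ and $Q(u,u)=1$.

For $z\in X$, write $\hat z=\hat x\alpha+u\beta+w$ with $w\perp\hat x,u$. The form is positive definite on $\hat x^\perp$. So $z$ lies on the $\mathbb F$-line through $x,y$, meaning $w=0$, exactly when $|\alpha|^2-|\beta|^2=1$. This is a metric condition, because
$$\cosh^2d(\gamma(t),z)=\tfrac14|\alpha-\beta|^2e^{2t}+\tfrac14|\alpha+\beta|^2e^{-2t}+\tfrac12\big(|\alpha|^2-|\beta|^2\big).$$

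Now let $x,y\in Z$ be distinct, let $z\in X$ lie on their $\mathbb F$-line, and let $(g_j)$ be a sequence in $G_R$. Along a subsequence, $g_jx$ and $g_jy$ converge to distinct points. We have
$$g_jz=g_jx+(g_jy-g_jx)\lambda_j$$
with $\lambda_j\in\mathbb F$ bounded. So a further subsequence of $g_jz$ converges in norm. The limit lies in $X$, since the sequence is $d$-bounded. Hence $z\in Z$.

Finally, fix $z_0\in Z$ and let $W$ be the set of $v\in H$ with $z_0+tv\in Z$ for all sufficiently small real $t$. By the preceding paragraph, $W$ is closed under scalar multiplication and midpoints, and $Z=(z_0+W)\cap X$. So $W$ is a subspace, and it is closed because $Z$ is. ∎

### 3.3 Proof of (8)

*Case 2.* Take $z\in Z$. If some $G_R$ were infinite, there would be distinct $g_j\in G_R$ with $(g_jz)$ Cauchy. Then, for every $\varepsilon>0$, infinitely many of the elements $g_i^{-1}g_j$ would move $z$ by less than $\varepsilon$. This contradicts moderate discreteness.

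*Case 3.* A discrete group orbit is $\varepsilon$-separated for some $\varepsilon>0$. Hence $G_Rx$ is finite for each $x\in Z$. Suppose that $g_1,g_2,\ldots\in G_R$ lie in distinct cosets of $K$. Then $Z$ is the union of the closed sets $\{x\in Z:g_ix=g_jx\}$ with $i\ne j$.

By Baire's theorem, one of these sets has interior in $Z$. Since $Z$ is convex and geodesics extend uniquely, $g_i=g_j$ on all of $Z$. But $Z$ contains an orbit, so $g_i=g_j$ on $\Lambda$. Thus $g_iK=g_jK$, a contradiction.

*Case 4.* Lemmas 2 and 3 and irreducibility give $Z=X$. On isometries, the compact-open topology is the topology of pointwise convergence. So there are a finite set $F\subset X$ and $\varepsilon>0$ such that the tuples $(gx)_{x\in F}$, for distinct $g\in G$, are at least $\varepsilon$ apart in $X^F$. Those with $g\in G_R$ form a totally bounded set. Hence $G_R$ is finite.

This proves Theorem B. ∎

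### 3.4 The two qualifications are necessary

Realize infinite-dimensional real hyperbolic space as the hyperboloid in $\mathbb R^{1,2}\oplus\ell^2(\mathbb Z)$, and take $b=e$. Let a cocompact Fuchsian group $\Gamma$ act on the first summand, let $U$ be the shift on the second, and put $G=\Gamma\times\langle U\rangle$.

The limit set is a round circle, so it has dimension $1$. However, $\delta=\infty$, because the infinite group $\langle U\rangle$ fixes a point. We have
$$\cosh d\big((u,v),(\gamma u,U^kv)\big)=1+\tfrac12Q(u-\gamma u,u-\gamma u)+\tfrac12\|v-U^kv\|^2 .$$
The middle term is nonnegative and tends to infinity as $\gamma$ leaves finite subsets of $\Gamma$. The last term vanishes if $v=0$, and tends to $\|v\|^2$ as $|k|\to\infty$. So every orbit is discrete, and case 3 fails without the condition on $K$.

The points $(u,v)$ for which $v$ is nonzero and has nonnegative coordinates form an invariant convex subset. This is an incomplete CAT($-1$) space, and the same formula shows that $G$ is moderately discrete on it. So case 2 fails without completeness. Neither example affects Theorem A.
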